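\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Abbaspour's theorem on three-manifolds]{A Short Proof of Abbaspour's
Theorem on the String Topology of Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbaspour proved that the Chas--Sullivan loop product recognizes, up to a
double cover, the closed oriented $3$-manifolds that are aspherical and have
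no $\Z^2$ in their fundamental group. We give a short proof of his theorem.
It uses neither the torus decomposition, nor hyperbolization, nor
presentations of Seifert groups. Their place is taken by one lemma on words
of length four in an amalgamated product, which comes from intersecting a
torus with a loop traversed twice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Statement of the Main Theorem}

Let $M$ be a closed, connected, oriented, smooth $3$-manifold with
fundamental group $\pi$. We write $\LL M$ for the space of maps
$\R/\Z\to M$ and $\HH_*(M)$ for its integral homology. The value of a loop at
$0$ is its \emph{marked point}. The group $\HH_0(M)$ is free abelian on the
conjugacy classes $[g]$ of $\pi$.

Chas and Sullivan \cite{CS} defined the \emph{loop product}
\[
\bullet:\HH_j(M)\otimes\HH_k(M)\to\HH_{j+k-3}(M).
\]
If two classes are given by families of loops whose marked points are
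transversal, their product is the family obtained by concatenating the two
loops wherever the marked points coincide.

Constant loops and marked points give maps $i:H_*(M)\to\HH_*(M)$ and
$p:\HH_*(M)\to H_*(M)$ with $pi=\mathrm{id}$. We put
\[
A_M=\Ker p,\qquad \bar z=z-ip(z)\in A_M\quad\text{for }z\in\HH_*(M).
\]
A family representing $z$ yields one representing $ip(z)$ if each loop is
replaced by the constant loop at its marked point.

\begin{definition}[\cite{Ab}]
The manifold $M$ has \emph{nontrivial extended loop products} if
$A_M\bullet A_M\neq0$, and \emph{trivial} ones otherwise. It is
\emph{algebraically hyperbolic} if it is aspherical and $\pi$ does not
contain $\Z^2$.
\end{definition}

\begin{theorem}[Abbaspour \cite{Ab}]\label{main}
Let $M$ be a closed oriented $3$-manifold.
\begin{enumerate}
\item[(I)] If $M$ is not algebraically hyperbolic, then $M$ or one of its
double covers has nontrivial extended loop products.
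\item[(II)] If $M$ is algebraically hyperbolic, then every finite cover of
$M$, including $M$, has trivial extended loop products.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{Ab}. Most of it concerns
manifolds with an incompressible torus. These are cut along the torus
decomposition, and the atoroidal pieces are handled by Thurston's
hyperbolization theorem. The Seifert pieces are sorted by their base
surfaces, boundary components and singular fibers. Two constructions of
products, an injectivity lemma for trees of groups and several explicit
covers then complete a six-case analysis.

We work instead with one arbitrary incompressible torus and do not decompose
its complement. Suppose that it separates, and that $x$ and $y$ are loops on
its two sides. In \cite[Section 9]{Ab} the torus is multiplied with the loop
$xy$. The two resulting terms can cancel, and a hyperbolic piece is used
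there to prevent this. Our observation is that for the loop $(xy)^2$ and a
generic direction on the torus they do not cancel, whatever the two sides
are, unless the torus group has index two on one side. A double cover
removes that exception. This argument is Section \ref{sec-torus}, and it
replaces Sections 5, 7, 8, 9 and the appendices of \cite{Ab}.

The classes used in Sections \ref{sec-finite}--\ref{sec-surface} are
essentially those of \cite{Ab} and, for $S^3$, of \cite{CS}; we only shorten
the computations. Lemma \ref{words} is modeled on \cite[Lemma 9.1]{Ab} and
on a non-cancellation theorem of Chas \cite[Section 2]{Ch}, which both assume
a form of malnormality. Taking powers of a loop to prevent cancellation is an
idea that Chas--Krongold \cite{CK} and Chas--Gadgil \cite{CG} used for the
Goldman bracket. The latter paper also announces applications to the
geometric decomposition of $3$-manifolds.

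From $3$-manifold topology we quote the loop and sphere theorems, the prime
decomposition, the torus theorem and, in part (II) only, the Seifert fibered
space theorem. No result of \cite{Ab} is assumed, and neither is the
Poincar\'e conjecture.

We shall need one standard fact. The marked point map $\LL M\to M$ is a
fibration with fiber the based loop space $\Omega M$. If $M$ is aspherical,
the components of $\Omega M$ are weakly contractible, and the homotopy
sequence gives the following.

\begin{lemma}\label{components}
If $M$ is aspherical, the component $(\LL M)_{[g]}$ is a $K(C(g),1)$, where
$C(g)$ is the centralizer of $g$ in $\pi$. If $g$ is central, then
$(\LL M)_{[g]}\to M$ has weakly contractible fibers, so it is a weak
equivalence and has a section.
\end{lemma}

\section{3-Manifolds with Finite Fundamental Group}\label{sec-finite}

Keeping only those loops of a family whose marked point is the base point
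defines a map $\cap:\HH_*(M)\to H_{*-3}(\Omega M)$. It takes the loop product
to the Pontryagin product \cite[Proposition 3.4]{CS}.

\begin{proposition}\label{finite}
If $\pi$ is finite, then $M$ has nontrivial extended loop products.
\end{proposition}

\begin{proof}
The universal cover of $M$ is a homotopy sphere. Hence $\pi_3(M)\cong\Z$ is
generated by a smooth map $f:S^3\to M$ of degree $d\neq0$, and elements of
$\pi_3(M)$ are determined by their degrees. Take a regular value $m$ of $f$
as base point. The identity component of $\Omega M$ has Pontryagin ring
$H_*(\Omega S^3)=\Z[u]$, where $u$ is the class of the $2$-sphere adjoint to
a based map $S^3\to M$ of degree $d$.

View $S^3$ as a group, and let $s\mapsto\sigma_s$ be the map
$S^2\to\Omega S^3$ adjoint to the identity. The family
\[
S^3\times S^2\to\LL M,\qquad
(q,s)\mapsto\bigl(t\mapsto f(q\cdot\sigma_s(t))\bigr)
\]
defines a class $\xi\in\HH_5(M)$, which lies in $A_M$ because $H_5(M)=0$. The
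marked point of the loop $(q,s)$ is $f(q)$. For each $q\in f^{-1}(m)$, the
sphere $\{q\}\times S^2$ is adjoint to the map $q'\mapsto f(qq')$ of degree
$d$, so it represents $u$. Adding with signs gives $\cap\xi=\pm du$.
Therefore $\cap(\xi\bullet\xi)=d^2u^2\neq0$.
\end{proof}

\section{Aspherical 3-Manifolds with Nontrivial Center}

\begin{proposition}\label{center}
If $M$ is aspherical and $\pi$ has a central element $h\neq1$, then $M$ has
nontrivial extended loop products.
\end{proposition}

\begin{proof}
A section of $(\LL M)_{[h]}\to M$ defines a class $\Theta\in\HH_3(M)$ with
exactly one loop, of class $h$, marked at each point of $M$. Thus
\[
\bar\Theta\bullet([h]-[1])=\pm\bigl([h^2]-2[h]+[1]\bigr).
\]
Both factors lie in $A_M$. The term $[1]$ is not canceled, since $h\ne1$.
\end{proof}

\section{3-Manifolds with a 2-Sphere or 2-Torus}\label{sec-surface}

Let $F\subset M$ be an embedded sphere or torus containing the base point
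$m$. If $F$ is a torus, we call $a\in\pi$ \emph{adapted} to $F$ when it lies
in the image of $\pi_1(F)$. If $F$ is a sphere, we call every $a\in\pi$
adapted.

\begin{lemma}\label{formula}
Let $a$ be adapted to $F$, and let $\gamma$ be a smooth loop meeting $F$
transversally at times $t_1,\dots,t_n$, with signs
$\varepsilon_1,\dots,\varepsilon_n$. Let $g_j\in\pi$ be the class of $\gamma$
started at time $t_j$ and carried to $m$ along a path in $F$. Then there are
$\Phi\in\HH_2(M)$ and $\Gamma\in\HH_1(M)$ such that
\begin{equation}\label{eq-formula}
\bar\Phi\bullet\bar\Gamma
=\pm\sum_{j=1}^n\varepsilon_j\bigl([ag_j]-[a]-[g_j]+[1]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first choose a based map $f:\T^2=\R^2/\Z^2\to M$ and a vector $v\in\Z^2$
with $f_*(v)=a$. If $F$ is a torus, $f$ is a parametrization of $F$. If $F$
is a sphere, represent $a$ by a smooth loop $\alpha$, which we may take
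disjoint from $\gamma$ after a small perturbation of $\gamma$. Let $v=(1,0)$
and let $f$ be the composite
\[
\T^2\to\T^2\vee S^2\to S^1\vee S^2\to M.
\]
Here the first map pinches off a disk, the second projects $\T^2$ to its
first factor, and the third is given by $\alpha$ and $F$. Thus $f$ sends an
open disk diffeomorphically onto $F\setminus\{m\}$ and the rest of $\T^2$
into $\alpha$.

Let $\Phi$ be the class of the family $q\mapsto(t\mapsto f(q+tv))$, with
$q\in\T^2$. Let $\Gamma$ be the class of the family
$s\mapsto(t\mapsto\gamma(s+t))$, with $s\in\R/\Z$. Their marked points meet
transversally, once for each $t_j$. The loop of $\Phi$ at that point becomes
$a$ when it is carried to $m$ along $F$. The path does not matter, as
$\pi_1(F)$ is abelian. So the $j$-th crossing contributes $[ag_j]$ to
$\Phi\bullet\Gamma$. With the same sign, it contributes $[a]$, $[g_j]$ and
$[1]$ to $\Phi\bullet ip\Gamma$, $ip\Phi\bullet\Gamma$ and
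$ip\Phi\bullet ip\Gamma$ respectively.
\end{proof}

\begin{proposition}\label{nonsep}
If $M$ contains a nonseparating sphere or a nonseparating $\pi_1$-injective
torus $F$, then $M$ has nontrivial extended loop products.
\end{proposition}

\begin{proof}
Let $\gamma$ cross $F$ exactly once, so that $g_1\neq1$. Choose an adapted
$a\neq1$; for a sphere, $a=g_1$ will do. Then \eqref{eq-formula} equals
$\pm([ag_1]-[a]-[g_1]+[1])$, in which $[1]$ is not canceled.
\end{proof}

\begin{lemma}\label{sep}
Suppose that $F$ separates $M$ into $M_1$ and $M_2$. Let $x\in\pi_1(M_1)$,
$y\in\pi_1(M_2)$ and $k\geq1$, and let $a$ be adapted to $F$. If
$[a(xy)^k]\neq[a(yx)^k]$, then $M$ has nontrivial extended loop products.
\end{lemma}

\begin{proof}
Represent $(xy)^k$ by a loop that crosses $F$ exactly $2k$ times, near $m$.
At the $k$ crossings into $M_1$ we have $g_j=(xy)^k$. At the $k$ crossings
into $M_2$, which have the opposite sign, we have $g_j=(yx)^k$. These two
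elements are conjugate, so \eqref{eq-formula} reduces to
$\pm k\bigl([a(xy)^k]-[a(yx)^k]\bigr)$.
\end{proof}

\begin{proposition}\label{sum}
If a sphere separates $M$ into two parts, neither of them simply connected,
then $M$ has nontrivial extended loop products.
\end{proposition}

\begin{proof}
Apply Lemma \ref{sep} with $x,y\neq1$, $k=1$ and $a=xy$. In the free product
$\pi_1(M_1)*\pi_1(M_2)$ the word $axy=xyxy$ is cyclically reduced of length
four. It is therefore not conjugate to $ayx$, which is conjugate to the word
$x^2y^2$ of length at most two.
\end{proof}

\section{Gluing along a Torus}\label{sec-torus}

We use the conjugacy theorem for amalgamated products
\cite[Theorem 4.6]{MKS} in the letter-by-letter form given in
\cite[Section 2]{Ch}.

\medskip
\noindent\textbf{Conjugacy Theorem.} \emph{Let $n\geq2$ be even. Suppose that
each of the sequences $u_1,\dots,u_n$ and $v_1,\dots,v_n$ is taken
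alternately from $G_1\setminus P$ and $G_2\setminus P$, starting in $G_1$. If
$u_1\cdots u_n$ and $v_1\cdots v_n$ are conjugate in $G_1*_PG_2$, then, after
a cyclic shift of the $u_j$ by an even number of places, there are
$c_0,c_1,\dots,c_n=c_0$ in $P$ with $c_{j-1}u_j=v_jc_j$ for all $j$.}
\medskip

The next lemma is the main step. The trivial group counts as cyclic.

\begin{lemma}\label{words}
Let $P\cong\Z^2$, $x\in G_1\setminus P$ and $y\in G_2\setminus P$. Suppose
that
\[
X=P\cap xPx^{-1}\qquad\text{and}\qquad Y=P\cap y^{-1}Py
\]
are cyclic. Then there is $a\in P$ such that $a(xy)^2$ and $a(yx)^2$ are not
conjugate in $G_1*_PG_2$.
\end{lemma}

\begin{proof}
Each of $X$ and $Y$ lies on a line through the origin of the plane
$P\otimes\Q$. Choose $a\in P$ on neither line. If $X\cap Y\neq1$, the two
lines coincide and contain $XY$. Hence
\begin{equation}\label{generic}
a\notin X,\qquad a\notin Y,\qquad\text{and}\qquad
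a\in XY\ \Longrightarrow\ X\cap Y=1.
\end{equation}
Suppose that the two elements are conjugate. Since $a(yx)^2$ is conjugate to
$x(ay)xy$, the conjugacy theorem applies with $(v_j)=(x,ay,x,y)$ and with
$(u_j)$ equal to $(ax,y,x,y)$ or $(x,y,ax,y)$.

In the first case the equations are
\[
c_0ax=xc_1,\qquad c_1y=ayc_2,\qquad c_2x=xc_3,\qquad c_3y=yc_0.
\]
In this order they give $c_0a\in X$, $c_2\in Y$, $c_2\in X$ and $c_0\in Y$.
So $a\in XY$, and \eqref{generic} forces $c_2=1$. By the last two equations
$c_0=1$. Then $a\in X$, a contradiction.

In the second case the equations are
\[
c_0x=xc_1,\qquad c_1y=ayc_2,\qquad c_2ax=xc_3,\qquad c_3y=yc_0.
\]
They give $c_0\in X$, $c_2\in Y$, $c_2a\in X$ and $c_0\in Y$. So $a\in XY$,
and \eqref{generic} forces $c_0=1$. By the last two equations $c_2a=1$. Then
$a\in Y$, again a contradiction.
\end{proof}

\begin{remark}
The square is needed. Suppose that $x$ centralizes $X$, that $y$ centralizes
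$Y$ and that $XY=P$, as can happen when two Seifert pieces meet along the
torus. Writing $a=\xi\eta$ with $\xi\in X$ and $\eta\in Y$, we get
$\eta^{-1}(axy)\eta=xay$. Thus $[axy]=[ayx]$ for every $a\in P$.
\end{remark}

The hypothesis of Lemma \ref{words} is supplied by a classical fact
(compare \cite[Chapter 10]{He}), whose proof we include.

\begin{lemma}\label{index}
Let $W$ be a compact, oriented, aspherical $3$-manifold whose boundary is one
$\pi_1$-injective torus. Put $G=\pi_1(W)$ and $P=\pi_1(\partial W)$. Then
$P\neq G$. If $[G:P]\neq2$, then $P\cap xPx^{-1}$ is cyclic for every
$x\in G\setminus P$.
\end{lemma}

\begin{proof}
If $P=G$, then $\partial W\hookrightarrow W$ is a homotopy equivalence. This
is impossible, since $[\partial W]=0$ in $H_2(W)$.

The boundary planes of the universal cover $\widetilde W$ correspond to the
cosets in $G/P$. Let $E$ be the plane with stabilizer $P$. Suppose that
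$x\notin P$ and that $B=P\cap xPx^{-1}$ has rank two. Then $E/B$ and $(xE)/B$
are distinct boundary tori of $W'=\widetilde W/B$, and the inclusion of each
is a homotopy equivalence. They are therefore homologous up to sign, so their
union bounds a $3$-chain in the connected manifold $W'$. This forces $W'$ to
be compact with no other boundary component. Since $B$ preserves both $E$ and
$xE$, these are the only boundary planes of $\widetilde W$. Thus $[G:P]=2$.
\end{proof}

\begin{proposition}\label{torus}
If $M$ is aspherical and contains an embedded $\pi_1$-injective torus $T$,
then $M$ or a double cover of $M$ has nontrivial extended loop products.
\end{proposition}

\begin{proof}
By Proposition \ref{nonsep} we may assume that $T$ separates $M$ into $M_1$
and $M_2$. Then $\pi=G_1*_PG_2$, where $G_j=\pi_1(M_j)$ and $P=\pi_1(T)$. The
universal cover of $M$ consists of copies of the universal covers of $M_1$
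and $M_2$ glued along disjoint planes. By Mayer--Vietoris these copies are
acyclic, so $M_1$ and $M_2$ are aspherical. Lemma \ref{index} shows that both
indices $[G_j:P]$ are at least two (possibly infinite).

\smallskip
(a) \emph{Neither index is two.} Take any $x\in G_1\setminus P$ and
$y\in G_2\setminus P$. By Lemmas \ref{index} and \ref{words} there is
$a\in P$ with $[a(xy)^2]\neq[a(yx)^2]$. Now apply Lemma \ref{sep} with $k=2$.

\smallskip
(b) \emph{Both indices are two.} The maps $G_j\to G_j/P=\Z/2$ define a double
cover of $M$. In it $T$ has two lifts, while the preimages of $M_1$ and $M_2$
are connected. So each lift is nonseparating, and Proposition \ref{nonsep}
applies to the cover.

\smallskip
(c) \emph{Exactly one index is two, say $[G_2:P]$.} Take the double cover
defined by $G_2\to G_2/P$ and the trivial map on $G_1$. It consists of two
copies of $M_1$, attached to the two boundary tori of a double cover $M_2'$
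of $M_2$. Each of these tori carries the whole of $\pi_1(M_2')=P$. So a lift
of $T$ splits the fundamental group of the cover as $G_1*_PG_1$, with $P$ of
index $[G_1:P]\ne2$ on both sides. Case (a) applies to the cover.
\end{proof}

\section{Proof of Main Theorem: Part I}

We quote two results for a closed oriented $3$-manifold $N$.

\medskip
\noindent\textbf{Sphere Theorem} (see \cite[Chapter 4]{He}). \emph{If
$\pi_2(N)\neq0$, then some embedded sphere in $N$ is not null-homotopic.}

\medskip
\noindent\textbf{Torus Theorem} (Scott \cite{Sc1}). \emph{If $N$ is
irreducible and $\Z^2\subset\pi_1(N)$, then $N$ contains an embedded
$\pi_1$-injective torus or $\pi_1(N)$ has an infinite cyclic normal
subgroup.}
\medskip

We also recall a consequence of the prime decomposition
\cite[Chapter 3]{He}. A closed oriented aspherical $3$-manifold is the
connected sum of a homotopy sphere and an irreducible aspherical manifold
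with the same fundamental group. We call the latter its \emph{irreducible
summand}.

\begin{proof}[Proof of Theorem \ref{main}(I)]
If $\pi$ is finite, apply Proposition \ref{finite}.

If $\pi_2(M)\neq0$, take an embedded sphere that is not null-homotopic. If it
does not separate, apply Proposition \ref{nonsep}. If it separates, neither
side is simply connected, because a compact simply connected $3$-manifold
bounded by one sphere is contractible. So Proposition \ref{sum} applies.

In the remaining case $\pi$ is infinite and $\pi_2(M)=0$. Then $M$ is
aspherical by the Hurewicz theorem, and so $\Z^2\subset\pi$ by hypothesis.
Apply the torus theorem to the irreducible summand of $M$. If it yields a
torus, we may take that torus disjoint from the ball used in the connected
sum, and Proposition \ref{torus} applies to $M$. If it yields an infinite
cyclic normal subgroup, the centralizer of that subgroup has index at most
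two in $\pi$. Proposition \ref{center} then applies to the corresponding
cover.
\end{proof}

\section{Proof of Main Theorem: Part II}

Here we quote two further results.

\medskip
\noindent\textbf{Loop Theorem} (see \cite[Chapters 4 and 6]{He}). \emph{If a
closed two-sided embedded surface in a $3$-manifold has a component that is
not $\pi_1$-injective, then the surface has a compressing disk.}

\medskip
\noindent\textbf{Seifert Fibered Space Theorem} (Casson--Jungreis \cite{CJ},
Gabai \cite{Ga}). \emph{A closed, oriented, irreducible $3$-manifold whose
fundamental group has an infinite cyclic normal subgroup is Seifert fibered.}

\begin{lemma}\label{centralizer}
If $M$ is algebraically hyperbolic and $g\neq1$, then $H_k(C(g))=0$ for all
$k\geq2$.
\end{lemma}

\begin{proof}
The group $\pi$ is torsion-free, as $M$ is aspherical. It does not contain
$\Z^2$, so every element of $C(g)$ has a positive power in
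$\langle g\rangle$. Consequently no subgroup of $C(g)$ maps onto $\Z^2$. Let
$N$ be the cover of $M$ with fundamental group $C(g)$. It is an oriented
aspherical $3$-manifold, so it is enough to show that $H_2(N)=H_3(N)=0$.

Represent a class in $H_2(N)$ by a closed oriented embedded surface.
Compressions preserve the class, and after finitely many of them all
components are $\pi_1$-injective, by the loop theorem. No component has
positive genus, since its fundamental group would map onto $\Z^2$. So all
components are spheres, and the class vanishes because $\pi_2(N)=0$.

If $H_3(N)\neq0$, then $N$ is closed. As $\langle g\rangle$ is central in
$\pi_1(N)$, the irreducible summand of $N$ is Seifert fibered. A closed
aspherical Seifert manifold is finitely covered by a circle bundle over an
orientable surface of positive genus (see \cite{Sc2}). Its fundamental group
therefore contains $\Z^2$, a contradiction.
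\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)]
Finite covers of $M$ are again algebraically hyperbolic, so we need only
treat $M$. By Lemmas \ref{components} and \ref{centralizer}, in degrees
$k\geq2$ we have $\HH_k(M)=H_k((\LL M)_{[1]})$, and $p$ is injective on this
group. Hence $A_M$ is concentrated in degrees $0$ and $1$. A product of two
of its elements has degree at most $1+1-3<0$, and is zero.
\end{proof}

\begin{remark}
The Seifert fibered space theorem served only to exclude a closed oriented
aspherical $3$-manifold whose group has nontrivial center but no $\Z^2$. By
Proposition \ref{center}, such a manifold would be a counterexample to
Theorem \ref{main}(II). Any proof of the theorem must therefore contain this
step.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} H. Abbaspour, \textit{On string topology of three manifolds},
Topology \textbf{44} (2005), 1059--1091. Section numbers refer to
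arXiv:math/0310112.

\bibitem{CJ} A. Casson, D. Jungreis, \textit{Convergence groups and Seifert
fibered $3$-manifolds}, Invent. Math. \textbf{118} (1994), 441--456.

\bibitem{Ch} M. Chas, \textit{Minimal intersection of curves on surfaces},
Geom. Dedicata \textbf{144} (2010), 25--60; arXiv:0706.2439.

\bibitem{CG} M. Chas, S. Gadgil, \textit{The Goldman bracket determines
intersection numbers for surfaces and orbifolds}, arXiv:1209.0634.

\bibitem{CK} M. Chas, F. Krongold, \textit{An algebraic characterization of
simple closed curves on surfaces with boundary}, J. Topol. Anal. \textbf{2}
(2010), 395--417.

\bibitem{CS} M. Chas, D. Sullivan, \textit{String topology},
arXiv:math/9911159.

\bibitem{Ga} D. Gabai, \textit{Convergence groups are Fuchsian groups}, Ann.
of Math. (2) \textbf{136} (1992), 447--510.

\bibitem{He} J. Hempel, \textit{$3$-Manifolds}, Annals of Mathematics Studies
\textbf{86}, Princeton University Press, 1976.

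\bibitem{MKS} W. Magnus, A. Karrass, D. Solitar, \textit{Combinatorial Group
Theory}, Wiley, 1966.

\bibitem{Sc1} P. Scott, \textit{A new proof of the annulus and torus
theorems}, Amer. J. Math. \textbf{102} (1980), 241--277.

\bibitem{Sc2} P. Scott, \textit{The geometries of $3$-manifolds}, Bull.
London Math. Soc. \textbf{15} (1983), 401--487.

\end{thebibliography}
\end{document}
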